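\documentclass[a4paper,oneside,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,vmargin={3cm,3cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{open}{Open Question}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Qp}{\widetilde{Q}_{\infty,p}}
\newcommand{\aper}{\mathrm{aper}}
\newcommand{\dg}{\mathrm{d_{gr}}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}

\title{\bf The tail of the aperture of uniform infinite quadrangulations with a simple boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine, up to absolute multiplicative constants and for all $1\leq d\leq p$, the probability that two boundary vertices of the uniform infinite planar quadrangulation with a simple boundary of perimeter $2p$ lie at distance at least $d$. In particular, the aperture exceeds $\lambda\sqrt p$ with probability at most $C(1+\lambda)^{10}e^{-\lambda^2/3}$, this bound is optimal, and the large deviations have an explicit rate function.
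\end{abstract}

\section*{Introduction}

Let $\widetilde Q_{N,p}$ be uniform among rooted quadrangulations with $N$ inner faces and a simple boundary of perimeter $2p$. As $N\to\infty$ it converges locally to $\Qp$, the uniform infinite planar quadrangulation (UIPQ) with a simple boundary. The \emph{aperture} of such a map is the largest graph distance between two boundary vertices, and is at most $p$. Curien and Miermont \cite[Theorem 1]{CM} proved that
\[
P\big(\aper(\Qp)\geq\lambda\sqrt p\big)\leq c\,p^{2/3}\exp(-c'\lambda^{2/3}),
\]
an estimate used in \cite{BC} to show that random walk on the UIPQ is subdiffusive. Their proof compares $\Qp$ with a map having a general boundary, at the cost of the factor $p^{2/3}$, and they left open the tightness of $p^{-1/2}\aper(\Qp)$.

Much has since been learned about typical distances. Finite quadrangulations with a simple boundary converge to the Brownian disk \cite{GM19,BCFS}, and in the free Brownian disk the distances from one boundary point to the others form a five-dimensional Bessel bridge \cite{LG22}. These limit theorems do not give tail estimates uniform in $p$. On the discrete side, Bouttier and Guitter \cite{BG09} computed the generating function for the distance between two marked points of a \emph{general} boundary, and observed a Gaussian decay in the scaling limit. They did not find a compact analog for simple boundaries.

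In this paper we find the exact order of the tail over its whole range. We write $A\lesssim B$ if $A\leq CB$ for an absolute constant $C$, and $A\asymp B$ if $A\lesssim B\lesssim A$.

\begin{theorem}\label{main}
Uniformly over all integers $1\leq d\leq p$,
\[
P\big(\aper(\Qp)\geq d\big)\ \asymp\ \Phi(p,d):=\frac{(1+d^2/p)^5}{(1+d^3/p^2)^2}\ \prod_{j=0}^{d-1}\frac{3p-3j}{3p-j}.
\]
\end{theorem}

The product equals $3^d\binom{3p-d}{2p}/\binom{3p}{2p}$. It is at most $e^{-d(d-1)/3p}$, and by Stirling's formula
\begin{equation}\label{stirling}
\prod_{j=0}^{d-1}\frac{3p-3j}{3p-j}\asymp\sqrt{\frac{p}{p-d+1}}\;e^{-pI(d/p)},
\end{equation}
where $I(x)=(1-x)\log(1-x)-(3-x)\log(1-x/3)=x^2/3+O(x^3)$. This gives the following consequences.

\begin{corollary}\label{cor}
$(i)$ For all $p\geq1$ and $\lambda>0$,
\[
P\big(\aper(\Qp)\geq\lambda\sqrt p\big)\lesssim(1+\lambda)^{10}e^{-\lambda^2/3},
\]
and the reverse inequality holds for $\lambda\leq p^{1/6}$. In particular $p^{-1/2}\aper(\Qp)$ is tight.

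$(ii)$ For every $x\in[0,1]$, we have $p^{-1}\log P(\aper(\Qp)\geq xp)\to-I(x)$ as $p\to\infty$.
\end{corollary}

Let us describe the proof. Put $L\approx p/d$. When $d\gg\sqrt p$, the expected number of pairs of boundary vertices at distance at least $d$ is of order $L^4\Phi(p,d)$, and such pairs come in clumps of size $L^4$. To make this precise we work directly with the simple boundary. In the coding of \cite{BG09}, a map with a marked boundary vertex splits into independent \emph{levels}, and the boundary is simple when certain intervals attached to the levels cover a segment. The uncovered points form a renewal set, as for Mandelbrot's random cutouts \cite{Man}. For boundaries made of two geodesics, this is the decomposition at pinch points of \cite{BG08}. The upper bound then follows by chaining. For the lower bound we must show that the clumps are not larger than $L^4$, which requires finding shortcuts through the infinite part of the map.

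Section \ref{s1} sets up the coding and Section \ref{s2} the decomposition into levels. The upper and lower bounds are proved in Sections \ref{s3} and \ref{s4}. The last section contains comments and a question.

\section{Bijective representation}\label{s1}

\subsection{Labeled trees}

A \emph{labeled tree} is a finite plane tree with positive integer labels $\ell(\cdot)$ that vary by at most $1$ along edges. Its \emph{size} $N$ is its number of edges and its \emph{weight} is $12^{-N}$. Let $R_j$ be the total weight of the trees with root label $j$, and let $R_{j,N}$ be the number of those of size $N$. Put $f_j=j/(j+2)$. By \cite[Proposition 2.4 and Lemma 2.5]{CD} (see also \cite{BDG}), we have $R_{1,N}\sim2\pi^{-1/2}12^NN^{-5/2}$ and
\[
R_j=\frac{2f_j}{f_{j+1}},\qquad r_j:=\lim_{N\to\infty}\frac{R_{j,N}}{R_{1,N}}=\frac{3R_j}{560}\,(5j^4+30j^3+59j^2+42j+4).
\]
Thus $R_0=r_0=0$, the sequence $r_j\asymp j^4$ is increasing, and $r_{j-1}/r_j\geq1-C/j$.

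The \emph{giant weight} of a set of objects is the lower limit, as $N\to\infty$, of its number of elements of size $N$ divided by $R_{1,N}$. A tree with root label $j$ has \emph{depth} $D\in[1,j]$ if its minimal label is $j-D+1$. The trees with a given root label and depth $D$ have weight
\[
\Delta_D=R_D-R_{D-1}=\frac{8}{D(D+1)(D+2)}
\]
and giant weight $r_D-r_{D-1}$. Finally, by \cite{BG09} (see \cite[Section 1.2]{CM}), the number of possible values of $\widetilde Q_{N,p}$ is equivalent to $c_pR_{1,N}$ as $N\to\infty$, with $c_p\asymp\sqrt p\,(9/2)^p$.

\subsection{Treed paths}

A \emph{treed path} is a Dyck path $(X_0,\dots,X_{2p})$ in which every \emph{down-step}, that is, every $e$ with $X_{e+1}=X_e-1$, carries a labeled tree with root label $X_e$. Its size is the sum of the sizes of the trees and its weight is the product of their weights. Its \emph{sites} are listed as follows: each time $t$, with label $X_t$, is followed by the corners of its tree in contour order if $t$ is a down-step.

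We use the bijection of \cite{BG09} (see also \cite[Section 2.3.1]{CM} and \cite{Bet}) for maps pointed at the origin $v_0$ of the root edge. It matches rooted quadrangulations having $N$ inner faces and a general boundary $(v_t)_{t\in\mathbb Z/2p\mathbb Z}$ with treed paths of size $N$ and length $2p$, and has the following properties.
\begin{itemize}
\item The vertices are $v_0$ and those of the trees. Labels are distances to $v_0$, and $X_t=\dg(v_0,v_t)$.
\item Each corner is joined to the first later corner whose label is one less, or to $v_0$ if its label is $1$.
\item If $X_t\geq1$, then $v_t$ is the vertex of the first corner after the site $t$ with label $X_t$.
\end{itemize}
Hence every site with a positive label represents a vertex, which is adjacent to that of the first later site whose label is one less. Following these edges from two sites $c\leq c'$ gives the usual bound (compare \cite[Lemma 3.1]{LG07})
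\begin{equation}\label{Dcirc}
\dg(c,c')\leq\ell(c)+\ell(c')-2\min_{[c,c']}\ell+2.
\end{equation}

An \emph{arch at height $i$} is a portion of a treed path that starts with an up-step from $i$ and stops at the first return to $i$. It is \emph{closed} if all the labels of its trees exceed $i$. A \emph{forest} $F$ at height $i$ is a possibly empty sequence of arches at height $i$, and $|F|$ is its number of down-steps. It is \emph{reduced} if it contains no closed arch, at any height.

\begin{lemma}\label{simple}
The boundary is simple if and only if the treed path is a single arch at height $0$ that surrounds a reduced forest at height $1$.
\end{lemma}
\begin{proof}
Let $s<t$ with $X_s=X_t=i\geq1$. Corners before and after the site $t$ lie in different trees, so $v_s=v_t$ if and only if no corner between $s$ and $t$ has label $i$. This says that the portion between $s$ and $t$ is a sequence of closed arches at height $i$. Also, $v_t=v_0$ if and only if $X_t=0$.
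\end{proof}

Simplicity thus depends only on $X$ and on the depths $D_e$ of the trees. Fix these data. By the standard asymptotics for convolutions (see the proof of \cite[Theorem 3.1]{CD}), the number of corresponding treed paths of size $N$, divided by $R_{1,N}$, converges to
\[
\sum_{e^*}(r_{D_{e^*}}-r_{D_{e^*}-1})\prod_{e\neq e^*}\Delta_{D_e}.
\]
We call the tree at $e^*$ the \emph{giant}. The distances between boundary vertices are determined by a ball of bounded radius around the root, so their joint law converges as $N\to\infty$. It is invariant under cyclic shifts. In particular, the law of $X$ in $\Qp$ is obtained by summing the last display over the configurations of Lemma \ref{simple} and dividing by $c_p$.

\subsection{Enumeration}

Fix a parameter $u\in[0,1)$ and set
\[
L=\frac1{1-u},\qquad \nu=\frac{uL}3,\qquad a_i=1-uf_i=\frac1L+\frac{2u}{i+2},\qquad z=\frac{ua_1^2}2,\qquad\sigma_D^2=1+uDL^3.
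\]
Note that $a_1=1-u/3$ and that $z$ increases from $0$ to $2/9$ with $u$. The \emph{$z$-weight} of a forest $F$ is its weight times $z^{|F|}$. Let $W_i$ be the total $z$-weight of the reduced forests at height $i$. The next formula is the analog for reduced forests of a formula of \cite{BG09}.

\begin{lemma}\label{W}
We have $W_i=a_{i+1}/(a_1a_i)\leq 1/a_1$ for all $i\geq0$.
\end{lemma}
\begin{proof}
The arches at height $i$ with a reduced interior have $z$-weight $zR_{i+1}W_{i+1}$. By translation of the labels, the closed ones contribute $zR_1W_1$. Thus
\[
W_i=\frac1{1-A_i},\qquad A_i=z(R_{i+1}W_{i+1}-R_1W_1),
\]
and these equations determine the $W_i$ as power series in $z$. The announced expression solves them, because $1+zR_1W_1=(1+u)a_1$ and $f_i=f_{i+1}+f_{i+1}/f_{i+2}-1$. The series converge for $|z|<2/9$, where $|u(z)|<1$.
\end{proof}

Let $F_1,F_2,\dots$ be independent, where $F_i$ is a reduced forest at height $i$ chosen proportionally to its $z$-weight. Let $\pi_D$ be the law of $|F_1|+\dots+|F_D|$.

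\begin{lemma}\label{llt}
$(i)$ For $0\leq j<j'$, the sum $|F_{j+1}|+\dots+|F_{j'}|$ has mean $\nu(j'-j)+O(uL^2)$ and variance $O(uL^3(j'-j+L))$.

$(ii)$ If $D\geq L$, then $\sup_k\pi_D(k)\lesssim1/\sigma_D$.

$(iii)$ For each $A\geq1$ there is $c(A)>0$ such that $\pi_D(k)\geq c(A)/\sigma_D$ whenever $D\geq L$, $k\geq0$, $k+D\geq LD/A$ and $|k-\nu D|\leq A\sqrt{uDL^3}$.
\end{lemma}
\begin{proof}
For $(i)$, apply $z\partial_z=\nu(3-u)\partial_u$ once and twice to the logarithm of $W_{j+1}\cdots W_{j'}=a_1^{j-j'}a_{j'+1}/a_{j+1}$, and use $a_i\geq1/L$.

Next, $B=1/a_1$ satisfies $B=1+\frac23zB^3$, and $W_1\cdots W_D=B^D(3D+3-2DB)/(D+3)$. By Lagrange inversion, the coefficient of $z^k$ in this product is
\[
\Big(\frac23\Big)^kD(D+1)\frac{(3k+D-1)!}{k!\,(2k+D+1)!}.
\]
Write $M=3k+D$. For $D\geq L$ we have $a_{D+1}\asymp1/L$, and so
\[
\pi_D(k)=\frac{D(D+1)}{M(2k+D+1)}\,\frac{a_1}{a_{D+1}}\,P\big(\mathrm{Bin}(M,\tfrac u3)=k\big)\asymp\frac{LD^2}{M^2}\,P\big(\mathrm{Bin}(M,\tfrac u3)=k\big).
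\]
Observe that $k-uM/3=(k-\nu D)/L$ and $\sigma_D^2\asymp L^2(1+uLD)$. The binomial probability is always $\lesssim(1+uM)^{-1/2}$, which proves $(ii)$ when $k+D\geq LD/12$. Otherwise $u>1/2$ and $uM/3-k\geq D/12$, and the Gaussian bound for the binomial gives
\[
\pi_D(k)\lesssim LD^2M^{-5/2}e^{-cD^2/M}\lesssim LD^{-3}\lesssim1/\sigma_D .
\]
In $(iii)$, up to constants depending on $A$, $M$ is of order $LD$ and $k$ lies within a bounded number of standard deviations of the binomial mean. The binomial probability is then of order $(1+uM)^{-1/2}$, by Stirling's formula.
\end{proof}

\section{Levels and cuts}\label{s2}

\subsection{Decomposition}

Consider a treed path that is positive on $(0,2p)$, with a marked time at height $h\geq1$. It can be written uniquely as
\[
\nearrow F_1^-\nearrow F_2^-\ \cdots\nearrow F_h^-\ \bullet\ F_h^+\searrow\ \cdots\ F_2^+\searrow F_1^+\searrow,
\]
where $\bullet$ is the mark and $F_i^\pm$ are forests at height $i$. The displayed down-step after $F_i^+$ carries a tree $\theta_i$ with root label $i$. We call $(F_i^-,F_i^+,\theta_i)$ the $i$th \emph{level}, and let $\mu_i$ be the minimal label of its trees. An integer $i\in[1,h-1]$ is a \emph{cut} if $\mu_j>i$ for all $j\in(i,h]$, which means that the arch at height $i$ straddling the mark is closed. By Lemma \ref{simple}, the boundary is simple if and only if all the forests are reduced and there is no cut.

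Under $\bP$, let all these objects be independent, with $F_i^\pm$ distributed as $F_i$ and $\theta_i$ chosen proportionally to its weight. Put $S=\sum_{i\leq h}(|F_i^-|+|F_i^+|)$ and
\[
\tau_h=\frac{f_1}{f_{h+1}}\Big(\frac{a_{h+1}}{a_1}\Big)^2\asymp\frac1{L^2}+\frac1{(h+1)^2},\qquad\Omega_h=z^{h-p}\,(2/a_1^2)^h\,\tau_h .
\]
We only allow $u=0$ when $h=p$. For $u>0$ we have $\Omega_h=z^{-p}u^h\tau_h$. Since $\prod_{i\leq h}R_iW_i^2=(2/a_1^2)^h\tau_h$, the total weight of the marked paths of length $2p$ with reduced forests that lie in a set $\mathcal A$ is
\begin{equation}\label{weight}
\Omega_h\,\bP(\mathcal A,\ S=p-h).
\end{equation}

The following observation will let us fix the value of $S$. For $k<i$, the \emph{run above $k$} of $F_i^-$ is its longest initial sequence of arches whose labels all exceed $k$. Since weights multiply, the run is independent of the rest of the forest and is a translated copy of $F_{i-k}$. Therefore:
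\begin{itemize}
\item[(R)] For $0\leq k<k'\leq h$, the runs above $k$ of $F^-_{k+1},\dots,F^-_{k'}$ are independent of the rest of the configuration, and their total number of down-steps has law $\pi_{k'-k}$. They play no role in deciding whether an integer outside $(k,k')$ is a cut.
\end{itemize}

\subsection{Two estimates}

Put $\phi_i=R_iW_i^2a_1^2/2=\tau_i/\tau_{i-1}\leq1$. By translation of the labels,
\begin{equation}\label{mu}
\bP(\mu_i>k)=\phi_{i-k}/\phi_i,\qquad0\leq k<i.
\end{equation}

\begin{lemma}\label{dev}
For $i,j\geq1$, the probability that $\mu_i\leq i-j$, and the probability that the path of $F_i^\pm$ reaches height $i+j$, are both $\lesssim L/j^2$.
\end{lemma}
\begin{proof}
The first probability is at most $1-\phi_j\lesssim j^{-2}+(a_j-a_{j+1})/a_j\lesssim L/j^2$. Let $H_j$ be the supremum over $i$ of the second one, with $H_0=1$. The admissible arches at height $i$ that reach $i+j$ have a $z$-weight $\omega\leq zR_{i+1}W_{i+1}H_{j-1}$, so that $W_i\omega\leq uH_{j-1}$. The forest contains such an arch with probability $W_i\omega/(1+W_i\omega)$. For $u>0$ this gives $1/H_j\geq1+1/(uH_{j-1})$, hence $1/H_j\geq\sum_{k=0}^ju^{-k}\geq j^2/(2L)$. For $u=0$ the forests are empty.
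\end{proof}

Let $\xi_h$ be the smallest cut and $h-\xi'_h$ the largest one, with $\xi_h=\xi_h'=h$ if there is no cut.

\begin{lemma}\label{cuts}
For $1\leq i<h$ we have $\bP(i\text{ is a cut})=\tau_i\tau_{h-i}/\tau_h\leq4/5$. Moreover $\bE[\xi_h\xi'_h]\lesssim L^4$.
\end{lemma}
\begin{proof}
The formula follows from \eqref{mu}. A cut at $i$ forces $\theta_{i+1}$ to have depth $1$, which has probability at most $R_1/R_2=4/5$. Given that $i$ is a cut, the levels above $i$ form a translated system of $h-i$ levels, independent of the lower ones. So $i_1<\dots<i_k$ are all cuts with probability $\tau_{i_1}\tau_{i_2-i_1}\cdots\tau_{h-i_k}/\tau_h$. In particular $\xi_h$ and $\xi'_h$ have the same law.

With $g_j=\tau_j\bP(\xi_j=j)$ we get $\bP(\xi_h=j)=g_j\tau_{h-j}/\tau_h$. Thus $\tau$ is the renewal sequence of $g$. Since $\tau_h\to\tau_\infty\asymp L^{-2}$, the sequence $g$ is a probability distribution with mean $1/\tau_\infty$. Adding levels can only increase $\xi_h$, and $\xi_h$ converges in law to $g$. Hence $\bE[\xi_h]\leq1/\tau_\infty\lesssim L^2$. Conditioning on the first cut then gives $\bE[\xi_h\xi_h';\,\xi_h<h]\lesssim L^4$.

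It remains to show that $\bP(\xi_h=h)\lesssim L^4/h^2$ for $h\geq8$. Put $h'=\lfloor h/2\rfloor$ and $h''=\lfloor h/4\rfloor$. If there is no cut, then either $\mu_i\leq h''$ for some $i>h'$, or $\xi_{h'}>h''$. The event $\{\xi'_h>h-i\}$ depends only on the levels above $i$. By independence, Lemma \ref{dev} and Markov's inequality,
\[
\bP(\xi_h=h)\leq\sum_{h'<i\leq h}\bP(\mu_i\leq h'')\,\bP(\xi'_h>h-i)+\bP(\xi_{h'}>h'')\,\bP(\xi'_h>h-h')\lesssim\frac{L^3+L^4}{h^2}.\qedhere
\]
\end{proof}

\subsection{Choice of the parameter}

For $L\leq h\leq p$, define
\[
\Lambda_h=\frac{\Omega_h}{c_p}\cdot\frac{L\,h^3\min(h,L^2)^2}{\sigma_h}.
\]
Given $1\leq d\leq p$, we take from now on $u=3(p-d)/(3p-d)$. Then
\[
L=\frac{3p-d}{2d}\asymp\frac pd,\qquad2\nu d=p-d,\qquad\sigma_d^2\asymp L^2(p-d+1),\qquad\Big(\frac29\Big)^p\Omega_d=e^{-pI(d/p)}\tau_d .
\]
Together with \eqref{stirling}, this gives for $d\geq L$
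\begin{equation}\label{target}
pL^{-3}\Lambda_d\asymp\Phi(p,d).
\end{equation}

It suffices to prove Theorem \ref{main} when $d\geq K_0L$, for a large absolute constant $K_0$. Indeed, otherwise $d\lesssim\sqrt p$ and $\Phi(p,d)\asymp1$, so the upper bound is trivial. The lower bound follows by monotonicity from the case $d=\lceil\sqrt{2K_0p}\,\rceil$, unless this number exceeds $p$. In that case $p$ is bounded, and $P(X_p=p)>0$ by Lemma \ref{simple}.

\section{The upper bound}\label{s3}

\subsection{Distances from the root}

\begin{proposition}\label{two}
For $L\leq h\leq p$, the process $X_t=\dg(v_0,v_t)$ of $\Qp$ satisfies
\[
E\big[\#\{0\leq t<2p:X_t=h\}\big]\lesssim\Lambda_h .
\]
If moreover $u\geq1/2$, then for all integers $1\leq m\leq L^2$ and $1\leq b\leq h/2$,
\[
E\big[\#\{0\leq t<2p:X_t=h,\ X_{t+m}\leq h-b\}\big]\lesssim\Lambda_h\,e^{-b/(12\sqrt m)}.
\]
\end{proposition}

\begin{proof}
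\textsc{Fast descents.} In the second statement, the path marked at $t$ belongs to the event $\mathcal B=\{\sum_{h-b<i\leq h}|F_i^+|\leq m\}$. We claim that, with $\beta=2e^{2-b/(12\sqrt m)}$,
\begin{equation}\label{harris}
\bP(\mathcal B\cap\mathcal K)\leq\beta\,\bP(\mathcal K)\quad\text{for every event $\mathcal K$ that is decreasing in }(\mu_1,\dots,\mu_h).
\end{equation}
Let $z'$ correspond to $u'=u-1/(4\sqrt m)\geq1/4$. On $[1/4,1]$ we have $\partial_u\log z\leq6(1-u)$, and $1-u'\leq5/(4\sqrt m)$, so $(z/z')^m\leq e^2$. Let $\bP'$ be the law under which the $b$ forests in $\mathcal B$ are sampled with $z'$ instead of $z$. The exponential Markov inequality gives
\[
\bP(\mathcal B\cap\mathcal K)\leq e^2\prod_{h-b<i\leq h}\frac{W_i(z')}{W_i(z)}\;\bP'(\mathcal K).
\]
Since $a_{h+1}/a_{h-b+1}\in[1/2,1]$ for any parameter, the product is at most $2\big(\frac{3-u}{3-u'}\big)^b\leq2e^{-b/(12\sqrt m)}$. The labels of $F_i$ all exceed $k$ with probability $W_{i-k}/W_i=1/(1+W_i(A_i-A_{i-k}))$, which decreases with $z$. So the $\mu_i$ are stochastically larger under $\bP'$, whence $\bP'(\mathcal K)\leq\bP(\mathcal K)$ and \eqref{harris} follows. For the first statement we take $\mathcal B$ to be the sure event and $\beta=1$.

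\textsc{Removing the giant.} Take a marked configuration with a simple boundary, and let $i$ be the level of its giant. We split it into a \emph{base}, which is a system of $h$ levels without a giant, and an \emph{extra part}.
\begin{itemize}
\item If the giant is $\theta_i$, it is the extra part. In the base we replace it by an arbitrary finite tree, which gives an upper bound because $R_i\geq1$.
\item Otherwise it lies in an arch at height $i$ of $F_i^-$ or $F_i^+$. The extra part consists of this arch and all later arches of that forest, and the base is what remains.
\end{itemize}
Write the minimal label of the extra part as $i-D+1$. Then $D\geq1$, because the arch is not closed. The base still belongs to $\mathcal B$. It also belongs to the event $\mathcal K_{i,D}$ that all cuts lie in $(i-D,i)$, since the original configuration has no cut.

\textsc{Weight of the extra part.} Suppose that the giant lies in a forest, at a down-step starting from height $i+y$. Decompose the extra part around this step as in Section \ref{s2}, and forget that the arches containing the step are not closed. The extra parts whose labels all exceed $i-D$ then have $z$-weight
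\[
\Gamma_D^{(y)}=z^y\,r_{D+y}\prod_{j=1}^{y-1}R_{D+j}\prod_{j=1}^{y}W_{D+j-1}W_{D+j}=\frac{u^y}2\,\frac{f_{D+1}}{f_{D+y}}\,\frac{a_{D+y}\,a_{D+y+1}}{a_D\,a_{D+1}}\,r_{D+y}.
\]
Put $\Gamma_D=r_D+2\sum_{y\geq1}\Gamma_D^{(y)}$. The extra parts with given $(i,D)$ have $z$-weight at most $\gamma_D=\Gamma_D-\Gamma_{D-1}$. We have $\Gamma_D^{(y)}\leq u^yr_{D+y}$, and comparing factor by factor gives $\Gamma^{(y)}_{D-1}\geq(1-C/D)\Gamma_D^{(y)}$. Hence
\[
\Gamma_D\lesssim L(D+L)^4,\qquad\gamma_D\lesssim LD^3\quad\text{for }D\geq L.
\]
By \eqref{weight}, the expectation that we want to bound is at most
\begin{equation}\label{sum}
\frac{\Omega_h}{c_p}\sum_{1\leq D\leq i\leq h}\gamma_D\,\sup_s\bP(S=s,\ \mathcal B,\ \mathcal K_{i,D}).
\end{equation}

\textsc{Summation.} If $h\leq L^2$, we drop $\mathcal K_{i,D}$. The forests $F_j^-$ are independent of $\mathcal B$, so Lemma \ref{llt}$(ii)$ bounds the sum in \eqref{sum} by $Ch\Gamma_h\beta/\sigma_h\lesssim\beta Lh^5/\sigma_h$, as desired.

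Now let $h>L^2$. The terms with $D<L$ contribute $\lesssim\beta hL^5\lesssim\beta L^5h^3/\sigma_h$. For $D\geq L$ we use (R) with $(k,k')=(i-D,i)$, then Lemma \ref{llt}$(ii)$ and \eqref{harris}, to get
\[
\sup_s\bP(S=s,\mathcal B,\mathcal K_{i,D})\lesssim\frac\beta{\sigma_D}\,\bP\big(\xi_h\geq i-D+1,\ \xi'_h\geq h-i+1\big).
\]
These probabilities sum over $(i,D)$ to at most $\bE[\xi_h\xi'_h]\lesssim L^4$. Since $\gamma_D/\sigma_D\lesssim Lh^3/\sigma_h$, these terms also contribute $\lesssim\beta L^5h^3/\sigma_h$.
\end{proof}

\subsection{Proof of the upper bound in Theorem \ref{main}}

We use dyadic chaining with random grids. Let $M=\lfloor\log_2L^2\rfloor$ if $u\geq1/2$, and $M=0$ otherwise. For $0\leq k<M$ let $b_k=\lceil36\cdot2^{k/2}(M-k)\rceil$, and put $d'=d-2\sum_kb_k$. Then $d-d'\lesssim L$. For $K_0$ large we thus have $d'\geq d/2$, $b_k\leq d'/2$ and $2^M\leq2p$.

Let $U,U'$ be uniform modulo $2^M$, independent of each other and of the map. Let $G_k$ be the set of $(s,t)\in[0,4p)^2$ with $s\equiv U$ and $t\equiv U'$ modulo $2^k$. A given pair belongs to $G_k$ with probability $4^{-k}$.

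Suppose that $\dg(v_s,v_t)\geq d$ for some $(s,t)\in[0,2p)^2$. For $k=0,\dots,M-1$ in turn, move the pair from $G_k$ into $G_{k+1}$ by adding $0$ or $2^k$ to one coordinate and then to the other. If every move at stage $k$ decreases the distance by less than $b_k$, for all $k$, we end with a pair of $G_M$ at distance at least $d'$. Otherwise the first offending move starts from a pair of some $G_k$ at distance at least $d'$. By invariance under re-rooting and Proposition \ref{two},
\[
P\big(\aper(\Qp)\geq d\big)\lesssim p\sum_{h=d'}^p\Lambda_h\Big(4^{-M}+\sum_{k<M}4^{-k}e^{-3(M-k)}\Big)\lesssim pL^{-4}\sum_{h=d'}^p\Lambda_h .
\]
In this range $\Lambda_h\lesssim\Lambda_d\,u^{h-d}\max(1,h/d)^5$, so the last sum is $\lesssim L\Lambda_d$. We conclude by \eqref{target}.\qed

\section{The lower bound}\label{s4}

\subsection{Trees with shortcuts}

Let $c_1>0$ be a small constant. A tree with minimal label $\mu$ and depth $D$ \emph{has shortcuts} if, for every real $x\in[1,2D]$, there are a vertex $o$ and an integer $k\leq\mu-1+x$ such that all vertices other than the strict descendants of $o$ have labels at least $k$, and
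\[
2k-\ell(o)\geq\mu-1+c_1x^{9/10}.
\]
This property is invariant under translation of the labels.

\begin{lemma}\label{short}
If $c_1$ is small enough, then for all large $D$ the trees with a given root label and depth $D$ that have shortcuts have giant weight $\gtrsim D^3$.
\end{lemma}
\begin{proof}
We may assume that the root label is $D$, so that $\mu=1$. Sample a \emph{finite} such tree proportionally to its weight. Let $o_1$ be its first vertex with label $1$ in depth-first order. For $y\leq D$, let $o_y$ be the first vertex with label $y$ on the line from the root to $o_1$.

For $y<y'$, the \emph{piece} $T_{y,y'}$ is the subtree of $o_{y'}$ with the strict descendants of $o_y$ removed. It ranges over the trees with root label $y'$ and a marked leaf of label $y$, such that the strict ancestors of the leaf have labels greater than $y$ and the vertices preceding it have labels at least $2$. This set has weight $\Delta_{y'}/\Delta_y$, and pieces over non-overlapping intervals are independent. Adding $k$ to the labels of a possible value of $T_{y-k,y'-k}$ gives a possible value of $T_{y,y'}$. So for $0\leq k<y$,
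\begin{equation}\label{piece}
P(\text{all labels of }T_{y,y'}\text{ exceed }k)\geq\frac{\Delta_{y'-k}\,\Delta_y}{\Delta_{y-k}\,\Delta_{y'}}\geq\Big(1-\frac ky\Big)^3 .
\end{equation}

Put $J=\lfloor D/2\rfloor$, $y_l=2^{l^2}$ and $k_l=3y_l/4$. Call $l\geq2$ admissible if $y_{l+1}\leq J$. By \eqref{piece}, the labels of $T_{y_l,y_{l+1}}$ exceed $k_l$ with probability at least $4^{-3}$, independently over $l$. Those of $T_{y_{l+1},D}$ exceed $k_l$ with probability at least $1-3\cdot4^{-l}$. Hence there is a constant $l_0$ such that, with probability at least $3/4$, for every admissible $l\geq l_0$ both events occur for some index $l'\in[0.96\,l,l]$.

On this event the tree has shortcuts. Indeed, for $x<y_{l_0}$ take $o=o_1$ and $k=1$. Otherwise let $l$ be the largest admissible index with $y_l\leq x$, so that $x\leq8y_{l+2}$. Take $o=o_{y_{l'}}$ and $k=k_{l'}$. Then $2k-\ell(o)=y_{l'}/2\geq2^{0.92l^2-1}\gtrsim x^{9/10}$. In both cases $k\leq J/2$.

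The labels along the line from the root to $o_1$ form a Markov chain. It jumps from $y\geq2$ to $y'\in\{y-1,y,y+1\}$ with probability proportional to $\Delta_{y'}$, so its drift is $O(1/y)$. By Doob's inequality, for some $c>0$ the vertex $o_J$ has at least $cD^2$ strict ancestors with probability at least $3/4$.

When both events occur, choose one of these ancestors. Give it a new last child with the same label, carrying a tree whose labels all exceed $J/2$. Such trees have giant weight $\gtrsim D^4$, and the resulting tree still has shortcuts. For large total size $N$ the construction can be inverted, since the new subtree is the one hanging from the line to $o_1$ that has more than $N/2$ edges. By Fatou's lemma, the giant weight is $\gtrsim\Delta_D\cdot D^2\cdot D^4\asymp D^3$.
\end{proof}

\subsection{Good configurations}

We will choose large absolute constants $K,K_0,K_1,K_2$, in this order. Let $d\geq K_0L$, and let $h$ be an integer in $[d,d+L/2)$. Thus $h=d$ if $u\leq1/2$, and in all cases $h\leq p$ and $\Lambda_h\asymp\Lambda_d$. Put
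\[
n=\lfloor\min(L^2,d/20)\rfloor,\qquad\eta(x)=L^{1/3}(x+KL)^{2/3},\qquad\varepsilon_i=\eta(\min(i,h-i)).
\]
The sequence $i-\varepsilon_i$ is nondecreasing. Consider the following events for a system of $h$ levels.
\begin{itemize}
\item[$\mathcal C$:] There is no cut in $[1,2n)\cup(h-2n,h)$.
\item[$\mathcal E_1$:] For every $i$, we have $\mu_i\geq i-\varepsilon_i$ and the paths of $F_i^\pm$ stay at height at most $i+\varepsilon_i$.
\item[$\mathcal E_2$:] The levels in $(h-2n,h-n]$ contain at least $nL/K$ down-steps.
\item[$\mathcal E_3$:] The forests $F_i^\pm$ with $\min(i,h-i)\leq K_1L$ contain at most $K_2L^2$ down-steps in total.
\end{itemize}

\begin{lemma}\label{goodprob}
If $K$ is large, $K_0$ is large given $K$, and $K_2$ is large given $K_1$, then
\[
\bP(\mathcal C\cap\mathcal E_1\cap\mathcal E_2\cap\mathcal E_3,\ S=p-h)\gtrsim1/\sigma_h .
\]
\end{lemma}
\begin{proof}
We first show that $\bP(\mathcal C,S=p-h)\geq c/\sigma_h$, with $c$ independent of the four constants once $K_0$ is large.

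If $u\leq1/2$, then $n\leq4$ and $h=d$. The event $\mathcal C$ holds as soon as $\theta_{2n}$ and $\theta_h$ have depth $2n$. This has probability bounded below and is independent of $S$. If $p=d$, then $S=0$. Otherwise we sum $\pi_d(k)\pi_d(p-d-k)$ over the $k\in[0,p-d]$ within $\sqrt{p-d}$ of $\nu d=(p-d)/2$. Lemma \ref{llt}$(iii)$ gives $\bP(S=p-d)\gtrsim\sqrt{p-d}/\sigma_d^2\asymp1/\sigma_d$.

Let $u>1/2$. The events that $i$ is not a cut are decreasing in the independent variables $\mu_j$. By Harris' inequality and Lemma \ref{cuts},
\[
\bP(\mathcal C)\geq\prod_{i<2n}\big(1-\min(4/5,C\tau_i)\big)^2\geq c_0>0,
\]
because $\sum_{i<2n}\tau_i\lesssim1+n/L^2\lesssim1$. Apply (R) with $(k,k')=(2n,h-2n)$, and put $D=h-4n\geq4h/5$. We obtain $S=S'+S''$, where $S''$ has law $\pi_D$ and is independent of $(S',\mathcal C)$. Now $p-h=2\nu h+O(L^2)$. By Lemma \ref{llt}$(i)$, the variable $p-h-S'$ has mean $\nu D+O(L^2)$ and variance $O(DL^3)$. So with probability at least $1-c_0/2$ it lies within $A\sqrt{uDL^3}$ of $\nu D$, for an absolute constant $A$. For $K_0$ large it is then at least $\nu D/2\geq LD/12$, and Lemma \ref{llt}$(iii)$ proves the claim.

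We turn to the other events. By Lemma \ref{dev}, $\mathcal E_1$ fails with probability $\lesssim\sum_iL/\varepsilon_i^2\lesssim K^{-1/3}$. The event $\mathcal E_2$ is sure if $L\leq K$, since every level contains a down-step. If $L>K$ and $K_0\geq K$, then $n/L\gtrsim K$. By Lemma \ref{llt}$(i)$ and Chebyshev's inequality, the forests $F_i^-$ alone then provide enough down-steps, except with probability $\lesssim1/K$. For $\mathcal E_3$, each of the two sides exceeds $K_2L^2/2$ with probability $\lesssim K_1/K_2$, by Markov's inequality.

Thus the failure of $\mathcal E_1\cap\mathcal E_2\cap\mathcal E_3$ is covered by two events of arbitrarily small probability $\delta$, one independent of $(F_i^-)_i$ and the other independent of $(F_i^+)_i$. By Lemma \ref{llt}$(ii)$, each of them meets $\{S=p-h\}$ with probability $\lesssim\delta/\sigma_h$.
\end{proof}

Take a configuration in the event of Lemma \ref{goodprob}. Choose a down-step $e^*$ in a level $i^*\in(h-2n,h-n]$, and replace its tree by a tree $\theta^*$ that has shortcuts and minimal label $\mu\in(n,2n]$. We call the resulting marked treed path \emph{good}.

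For $K_0$ large we have $i^*-\varepsilon_{i^*}\geq2n$, so the replacement does not increase the minimal label at $e^*$. The forests therefore remain reduced and no cut is created. The new tree removes all cuts in $[2n,h-2n]$. Hence a good path codes a map with a simple boundary. The depth of $\theta^*$ is at least $4h/5$.

A path with its tree at $e^*$ erased can be completed by finite trees of total weight at most $2$. So \eqref{weight}, Lemmas \ref{short} and \ref{goodprob} and Fatou's lemma show that the good paths have giant weight
\begin{equation}\label{goodweight}
\gtrsim\frac{\Omega_h}{\sigma_h}\cdot nL\cdot n\cdot h^3\asymp c_p\Lambda_d .
\end{equation}

\begin{lemma}\label{clump}
If $K_1$ is large enough, then the map coded by a good path has $\lesssim L^4$ pairs of boundary vertices at distance at least $d$.
\end{lemma}
\begin{proof}
Give each time the level of the forest that contains it, endpoints included, and give the time $0$ level $0$. Along the path, levels first increase and then decrease. Let $s<t$ satisfy $\dg(v_s,v_t)\geq d\geq h-L$, and call their levels $i\leq h-j$, in either order. We show that $i,j\lesssim L$, with constants depending only on $K$. This fixes $K_1$, and then $\mathcal E_3$ leaves $\lesssim L^2$ choices for each of $s$ and $t$. We use repeatedly that $\eta\geq L$, and that $x\lesssim\eta(x)$ implies $x\lesssim L$.

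\textsc{Through the root.} By $\mathcal E_1$,
\begin{equation}\label{root}
h-L\leq X_s+X_t\leq h+i-j+\eta(i)+\eta(j).
\end{equation}
So either $j\leq4\eta(j)$, and then $j\lesssim L$, or $j\lesssim i+\eta(i)$. In both cases $\eta(j)\lesssim\eta(i)$ and $j\lesssim i+L$. It is therefore enough to prove that $i\lesssim\eta(i)$.

\textsc{Along the boundary.} Put $\kappa=i-\varepsilon_i$. Outside $\theta^*$, all the sites between $s$ and $t$ have labels at least $\kappa$. If $\theta^*$ is not between $s$ and $t$, or if $\mu\geq\kappa$, then \eqref{Dcirc} gives $h-L\leq h-j-i+O(\eta(i))$, and we are done.

Assume from now on that $s\leq e^*<t$ and $\kappa>\mu>n$. Then $\varepsilon_{i^*}\leq\eta(2n)\lesssim\eta(i)$. The intervals of sites $[s,e^*]$ and $[e^*+1,t]$ avoid the corners of $\theta^*$. Applying \eqref{Dcirc} to both of them yields
\[
h-L\leq|i^*-i|+|i^*-(h-j)|+O(\eta(i)).
\]
If $i\geq i^*$, the right-hand side is at most $4n+O(\eta(i))$, so $i\leq h\lesssim\eta(i)$ and we are done. Otherwise it is at most $h-i+j+O(\eta(i))$, and therefore
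\begin{equation}\label{top}
i-j\leq O(\eta(i)).
\end{equation}

\textsc{Through a shortcut.} Apply the definition of shortcuts to $\theta^*$ with $x=\kappa-\mu+1$. We obtain a vertex $o$ and an integer $k\leq\kappa$. All the sites from $s$ to the first corner of $o$, and from the last corner of $o$ to $t$, have labels at least $k$. Two applications of \eqref{Dcirc} give
\[
h-L\leq X_s+X_t-2\big(2k-\ell(o)\big)+4.
\]
With \eqref{root} and \eqref{top}, this gives $\mu+(\kappa-\mu)^{9/10}\lesssim\eta(i)$. Consequently $n\lesssim\eta(i)$ and $i^{9/10}\lesssim\eta(i)$. The second inequality forces $i\lesssim L^{10/7}$. As $i\leq h$, we get $i\lesssim\min(L^2,h)\lesssim n\lesssim\eta(i)$.
\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{main}}

Call an ordered pair of boundary vertices of $\widetilde Q_{N,p}$ good if the map, re-rooted at the first vertex and marked at the second, is coded by a good path for some $h\in[d,d+L/2)$. A good pair is at distance at least $d$. By Lemma \ref{clump}, the number of good pairs is therefore at most $CL^4\,\mathbf 1_{\aper\geq d}$.

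Take expectations, use invariance under re-rooting and let $N\to\infty$. There are $2p$ choices of the root and at least $L/2$ values of $h$, so \eqref{goodweight} gives
\[
L^4\,P\big(\aper(\Qp)\geq d\big)\gtrsim p\,L\,\Lambda_d .
\]
By \eqref{target}, this completes the proof of Theorem \ref{main}.\qed

\section{Comments, questions}

As explained in \cite{CM}, zipping the boundary of $\Qp$ produces the annealed model of the UIPQ with a self-avoiding walk of length $p$. Zipping can only shorten distances. Hence the walk leaves the ball of radius $\lambda\sqrt p$ around its origin with probability $\lesssim(1+\lambda)^{10}e^{-\lambda^2/3}$, uniformly in $p$. Our lower bound does not transfer to the walk. For the diffusivity and the scaling limit of the infinite walk, see \cite{CC,GM21}.

The denominator of $\Phi(p,d)$ starts to matter at $d\approx p^{2/3}$, that is, at $d\approx L^2$. This is the mean spacing between cuts in Lemma \ref{cuts}. Below this scale, forbidding cuts costs only a constant factor. Above it, the infinite part of the map has to cover almost all the levels.

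Theorem \ref{main} does not identify the constant in front of the tail, nor does it prove the convergence in law of $p^{-1/2}\aper(\Qp)$ conjectured in \cite{CM}.

\begin{open}
Does $\lambda^{-10}e^{\lambda^2/3}P(\aper(\Qp)\geq\lambda\sqrt p)$ converge when $\lambda\to\infty$ with $\lambda=o(p^{1/6})$? If so, what is the limit?
\end{open}

\end{document}
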